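\documentclass[11pt]{article}
\title{A note on spectral gaps and groups of homeomorphisms of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Prob}{Prob}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\En{\mathcal{E}}

\begin{document}

\maketitle

\section{Introduction}

A {\em dendrite} is a compact, connected, locally connected metrizable space that contains no circle. Equivalently, it is a compact real tree whose metric has been forgotten. An action of a group on a dendrite by homeomorphisms is {\em elementary} if it preserves a point or an arc. Duchesne and Monod \cite{DM} proved that lattices in simple algebraic groups of rank at least $2$ have only elementary actions, and raised the question of whether a group with Kazhdan's property (T) can have a nonelementary one \cite[Problem 1.2]{DM}. Property (T) forces isometric actions on trees to have fixed points \cite{Alperin,Watatani}, but it is not clear how to use it when no metric is preserved.

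We answer the question for all groups that satisfy the local spectral criteria for property (T). Let $X$ be a connected, locally finite $2$-complex whose $2$-cells are triangles. It need not be simplicial, but we assume that every edge lies in a triangle and that the link of every vertex is connected. For a vertex $v$, let $\lambda(v)$ be the second largest eigenvalue of the simple random walk on its link. A group $\Gamma$ acting cellularly on $X$ is a {\em lattice on $X$} if its vertex stabilizers are finite and $\sum_\tau 1/|\Gamma_\tau|<\infty$, where $\tau$ ranges over orbit representatives of the triangles. This includes all proper cocompact actions. We call $\Gamma$ a {\em spectral lattice} if in addition one of the following holds.
\begin{itemize}
\item[(I)] We have $\sup_v \lambda(v)<1/2$.
\item[(II)] The vertices of $X$ have $\Gamma$-invariant types in $\{1,2,3\}$, each triangle has one vertex of each type, and there are $\lambda_1,\lambda_2,\lambda_3\geq 0$ with $\lambda(v)\leq\lambda_i$ for all $v$ of type $i$ and
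$$\lambda_1^2+\lambda_2^2+\lambda_3^2+2\lambda_1\lambda_2\lambda_3<1.$$
\end{itemize}
Both conditions go back to Garland \cite{Garland}. The first is the criterion of \.Zuk and of Ballmann--\'Swi\k{a}tkowski \cite{Zuk96,BS,Zuk03}, and the second is the angle criterion of \cite{DJ,EJ,Kassabov}. A finite-index subgroup of a spectral lattice is a spectral lattice on the same complex.

\begin{maintheorem}[Actions on dendrites are elementary]
\label{theorem:dendrite}
Every action of a spectral lattice on a dendrite by homeomorphisms is elementary.
\end{maintheorem}

\begin{remark}
The constant $1/2$ is sharp. The group $F_2\times\Z$ acts freely and cocompactly on the product of a $4$-valent tree and a line. Cut the squares along diagonals, invariantly under the group. Every link then consists of two vertices joined by four paths of length $3$, so $\lambda(v)=1/2$ for all $v$. The action of $F_2\times\Z$ on the end compactification of the tree is nonelementary.
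\end{remark}

An elementary action can still be complicated, since a group fixing the endpoints of an arc can act on its interior. For lattices in higher rank Lie groups, actions on the line were ruled out by Witte \cite{Witte} and Deroin--Hurtado \cite{DH}, and Shi--Xu \cite{SX} applied this to dendrites. For spectral lattices, the inequality behind Theorem \ref{theorem:dendrite} handles the line too. The result is that the word ``isometric'' can be deleted from the fixed point theorem for trees.

\begin{maintheorem}[Fixed points on trees]
\label{theorem:tree}
Every action of a finitely generated spectral lattice on a real tree by homeomorphisms has a global fixed point.
\end{maintheorem}

We give two applications. The first includes the exotic buildings, which do not come from algebraic groups and so are not covered by the theorem of Duchesne--Monod.

\begin{maincorollary}[Euclidean buildings]
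\label{corollary:building}
Let $\Gamma$ be a finitely generated lattice on a thick, locally finite building of type $\widetilde{A}_2$, $\widetilde{C}_2$, or $\widetilde{G}_2$. Then every action of $\Gamma$ on a real tree or a dendrite by homeomorphisms has a global fixed point.
\end{maincorollary}

\begin{maincorollary}[Random groups]
\label{corollary:random}
Fix $d>1/3$. Let $G$ be a random group at density $d$, either in the triangular model or in Gromov's model with relator length divisible by $3$. With probability tending to $1$, every action of every finite-index subgroup of $G$ on a real tree or a dendrite by homeomorphisms has a global fixed point.
\end{maincorollary}

For $d<1/2$, the group $G$ is infinite, torsion-free, and hyperbolic (see \cite{Ollivier}). The obstruction in \cite{DM} is a class in second bounded cohomology with unitary coefficients. Nonelementary hyperbolic groups have many such classes, so that method does not apply to them. Orlef \cite{Orlef} proved that a random group in Gromov's model has no nontrivial orientation-preserving action on the line, but his theorem says nothing about other trees or about finite-index subgroups.

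Our proofs apply Garland's argument to a harmonic map from $X$ to the space of probability measures on a dendrite. Earlier nonlinear versions of that argument \cite{Wang,IN} need an invariant CAT(0) metric on the target. We replace this by a family of inner products that record how often two random arcs are disjoint. On an interval, the resulting energy is essentially Lehmann's two-sample statistic \cite{Lehmann}. The idea of studying actions on the line through symmetric random walks appears in \cite{DKNP,DH}.

\begin{remark}
We use the local spectral gap and not only property (T), so we do not settle the question of Duchesne--Monod for arbitrary Kazhdan groups.
\end{remark}

\section{Notation and basic facts about dendrites and links}

The following properties of a dendrite $D$ can be found in \cite[Chapter X]{Nadler} and \cite[\S 2]{DM}. Two points $a,b$ are joined by a unique arc $[a,b]$, which is a point if $a=b$, and every connected set containing $a$ and $b$ contains $[a,b]$. A family of closed connected subsets that intersect pairwise has nonempty connected intersection. For $c,d\in D$, there is a continuous retraction $\pi_{cd}:D\rightarrow[c,d]$ taking $a$ to the first point of $[a,c]$ that lies in $[c,d]$. The complement of a closed set has countably many components, all open. A component of $D\setminus\{x\}$ is a {\em branch at $x$}. If there are at most two branches at every point, then $D$ is a point or an arc.

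Now let $\Gamma$ be a spectral lattice on $X$. An {\em ordered triangle} is a triangle with an ordering of its corners, and we denote its vertices by $(v,w,u)$. Put a probability measure on the set of $\Gamma$-orbits of ordered triangles by giving each orbit a weight inversely proportional to the order of its stabilizer. We write $\E$ for the expectation of a $\Gamma$-invariant function of $(v,w,u)$. It is unchanged by permuting $v,w,u$.

The ordered triangles with first vertex $v$ correspond to the oriented edges of the link of $v$. By the orbit-stabilizer theorem, we can compute $\E$ by first averaging uniformly over these oriented edges. If $f$ is a vector-valued function on the neighbors of $v$, then $\overline{f}$ will denote this average of $f(w)$.

The spectral hypothesis enters only through the following standard estimate.

\begin{lemma}
\label{lemma:spectral}
There is some $\kappa<1/2$ with the following property. For each vertex $v$, let $f_v$ be a function from the neighbors of $v$ to a real vector space with a positive semidefinite form $\langle\cdot,\cdot\rangle_v$. Assume that the numbers $\langle f_v(w),f_v(w')\rangle_v$ are bounded and $\Gamma$-invariant, and that $\|f_v(w)\|_v=\|f_w(v)\|_w$ for adjacent $v$ and $w$. Then
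$$\E\langle f_v(w),f_v(u)\rangle_v\leq\kappa\,\E\|f_v(w)\|_v^2+\E\|\overline{f_v}\|_v^2.$$
\end{lemma}

\begin{proof}
In case (I), choose $\kappa\in[0,1/2)$ with $\lambda(v)\leq\kappa$ for all $v$. Expanding $f_v$ in eigenfunctions of the random walk gives the inequality for the average over each link.

In case (II), let $v$ have type $i$ and let $\{i,j,k\}=\{1,2,3\}$. The link of $v$ is bipartite. Average over its edges $(w,u)$ with $w$ of type $j$ and $u$ of type $k$. Let $m$ and $m'$ be the means of $f_v(w)$ and $f_v(u)$, and let $q$ and $q'$ be the means of their squared norms. The averaging operator from one side of the link to the other has norm at most $\lambda_i$ on functions of mean zero. The mean of $\langle f_v(w),f_v(u)\rangle_v$ is therefore at most
$$\langle m,m'\rangle_v+\lambda_i\sqrt{qq'}\leq\|\overline{f_v}\|_v^2+\lambda_i\sqrt{qq'},$$
where we used $\overline{f_v}=(m+m')/2$.

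Call $\|f_v(w)\|_v$ the length of the edge $vw$, and let $Q_i$ be the expected squared length of the side opposite the vertex of type $i$. Thus $\E\|f_v(w)\|_v^2=(Q_1+Q_2+Q_3)/3$. By the Cauchy--Schwarz inequality,
$$\E\langle f_v(w),f_v(u)\rangle_v\leq\tfrac13\Bigl(\lambda_1\sqrt{Q_2Q_3}+\lambda_2\sqrt{Q_1Q_3}+\lambda_3\sqrt{Q_1Q_2}\Bigr)+\E\|\overline{f_v}\|_v^2.$$
Let $\Lambda$ be the symmetric $3\times3$ matrix with zero diagonal and $\Lambda_{jk}=\lambda_i$. Condition (II) implies that the leading minors of $I-\Lambda$ are positive, so the top eigenvalue $2\kappa$ of $\Lambda$ is less than $1$. The sum in parentheses is at most $\kappa(Q_1+Q_2+Q_3)$.
\end{proof}

\section{Proof of Theorem \ref{theorem:dendrite}}

\subsection{Inner products on measures}

Fix a dendrite $D$. Set $N(a,b;c,d)=1$ if $[a,b]\cap[c,d]=\emptyset$, and set $N(a,b;c,d)=0$ otherwise. Disjoint arcs have disjoint connected neighborhoods, so $N$ is the indicator function of an open subset of $D^4$. Define
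$$K(a,b;c,d)=1+2N(a,b;c,d)-N(a,c;b,d)-N(a,d;b,c).$$
This bounded Borel function is invariant under all homeomorphisms of $D$. It is unchanged by swapping $a$ with $b$, by swapping $c$ with $d$, and by swapping the two pairs. It also satisfies
\begin{equation}
\label{eqn:cyclic}
K(a,b;c,d)+K(a,c;b,d)+K(a,d;b,c)=3.
\end{equation}
Integration extends $N$ and $K$ to multilinear functions of four finite signed Borel measures. For $\mu$ in the space $\Prob(D)$ of probability measures, set
$$\langle\sigma,\tau\rangle_\mu=K(\sigma,\tau;\mu,\mu).$$

We check that this form is positive semidefinite. If $\pi_{cd}(a)=\pi_{cd}(b)$, then that point lies on each of $[a,c]$, $[b,d]$, $[a,d]$, and $[b,c]$. If $\pi_{cd}(a)$ comes strictly before $\pi_{cd}(b)$ on $[c,d]$, then $[a,c]$ and $[b,d]$ are disjoint, while $[a,d]$ and $[b,c]$ meet. The remaining case is symmetric. Hence $1-N(a,c;b,d)-N(a,d;b,c)$ is the indicator function of the condition $\pi_{cd}(a)=\pi_{cd}(b)$. Also, $N(a,b;c,d)=1$ exactly when $a$ and $b$ lie in the same component of $D\setminus[c,d]$. It follows that
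\begin{equation}
\label{eqn:squares}
\iint K(a,b;c,d)\,d\sigma(a)\,d\sigma(b)=\sum_{p\in[c,d]}\sigma\bigl(\pi_{cd}^{-1}(p)\bigr)^2+2\sum_V\sigma(V)^2,
\end{equation}
where $V$ ranges over the components of $D\setminus[c,d]$. Integrating over $c$ and $d$ gives $\langle\sigma,\sigma\rangle_\mu\geq0$.

If $\sigma$ has total mass zero, then \eqref{eqn:cyclic} gives $K(\sigma,\sigma;\sigma,\tau)=0$ for every $\tau$. Take $\sigma=\mu-\nu$ with $\mu,\nu\in\Prob(D)$, and let $\rho$ be a convex combination of $\mu$ and $\nu$. Since $\rho-\mu$ is a multiple of $\sigma$, we get $K(\sigma,\sigma;\rho-\mu,\rho+\mu)=0$, that is,
\begin{equation}
\label{eqn:symmetric}
\|\mu-\nu\|_\rho=\|\mu-\nu\|_\mu.
\end{equation}
In particular, the quantity $e(\mu,\nu)=\|\mu-\nu\|_\mu^2$ is symmetric in $\mu$ and $\nu$.

\subsection{Two lemmas on the inner products}

For a Euclidean triangle, the inequality in the next lemma would be an equality.

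\begin{lemma}
\label{lemma:triangle}
Let $\mu_1,\mu_2,\mu_3\in\Prob(D)$. For $\{i,j,k\}=\{1,2,3\}$, set $e_{ij}=e(\mu_i,\mu_j)$ and $b_i=\langle\mu_j-\mu_i,\mu_k-\mu_i\rangle_{\mu_i}$. Then
$$e_{12}+e_{13}+e_{23}\leq2(b_1+b_2+b_3).$$
\end{lemma}

\begin{proof}
Write $[ij;kl]=K(\mu_i,\mu_j;\mu_k,\mu_l)-1$. By \eqref{eqn:cyclic}, we have $[ii;ij]=0$ and $2[ij;ik]=-[ii;jk]$ for all $i,j,k$. Expanding the definitions, we find that $e_{ij}=[ii;jj]$ and $b_i=[ii;jk]$. Setting $\sigma=\mu_2-\mu_1$ and $\tau=\mu_3-\mu_1$, we obtain
\begin{align*}
K(\sigma,\sigma;\tau,\tau)&=[22;33]+[22;11]+[11;33]-2[22;13]-2[12;33]+4[12;13]\\
&=e_{12}+e_{13}+e_{23}-2(b_1+b_2+b_3).
\end{align*}
We must therefore prove that $K(\sigma,\sigma;\tau,\tau)\leq0$.

It is enough to do this when the $\mu_i$ have finite support. Indeed, replace each $\mu_i$ by the empirical measure of $n$ samples from it, with all $3n$ samples independent. Since $K$ is bounded, the expected value of each $[ij;kl]$ differs from its original value by $O(1/n)$.

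Choose a finite simplicial tree $T\subset D$ whose vertex set contains the supports. For a vertex or edge $s$ of $T$, let $\chi_s(a,b)$ be $1$ if $s$ lies in $[a,b]$ and $0$ otherwise. The intersection of two arcs is empty or has Euler characteristic $1$, so on vertices of $T$ we have
$$N(a,b;c,d)=1-\sum_{\text{vertices }p}\chi_p(a,b)\chi_p(c,d)+\sum_{\text{edges }s}\chi_s(a,b)\chi_s(c,d).$$
Let $\alpha$ and $\beta$ be signed measures of total mass zero on the vertices. Let $\alpha_p$ be the vector of $\alpha$-masses of the components of $T\setminus\{p\}$, and let $\alpha_s$ be the $\alpha$-mass of a chosen side of the edge $s$. Then
$$\iint\chi_p\,d\alpha\,d\beta=-\alpha_p\cdot\beta_p\qquad\text{and}\qquad\iint\chi_s\,d\alpha\,d\beta=-2\alpha_s\beta_s.$$
Each edge thus contributes $4\sigma_s^2\tau_s^2$ to both $N(\sigma,\sigma;\tau,\tau)$ and $N(\sigma,\tau;\sigma,\tau)$. Consequently
$$K(\sigma,\sigma;\tau,\tau)=2N(\sigma,\sigma;\tau,\tau)-2N(\sigma,\tau;\sigma,\tau)=-2\sum_p\Bigl(|\sigma_p|^2|\tau_p|^2-(\sigma_p\cdot\tau_p)^2\Bigr),$$
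which is nonpositive by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}
\label{lemma:definite}
If $e(\mu,\nu)=0$, then $\mu(U)=\nu(U)$ for every branch $U$.
\end{lemma}

\begin{proof}
Set $\sigma=\mu-\nu$ and $\rho=(\mu+\nu)/2$, so $|\sigma|\leq2\rho$. Call a pair $(c,d)$ {\em good} if $\sigma$ gives mass zero to each component of $D\setminus[c,d]$ and has no atoms on $[c,d]$. By \eqref{eqn:symmetric}, we have $\|\sigma\|_\rho=0$, so \eqref{eqn:squares} shows that $(\rho\times\rho)$-almost every pair is good.

Let $U$ be a branch at $x$, and assume that $r=\sigma(U)$ is nonzero. Then both $U$ and its complement have positive $\rho$-measure. Fix $d\notin U$ such that $(c,d)$ is good for $\rho$-almost every $c$. For $c\in U$, the arc $[c,d]$ passes through $x$, and $U$ is the union of $[c,x)$ and some components of $D\setminus[c,d]$. Hence $\sigma([c,x))=r$ whenever $c\in U$ and $(c,d)$ is good.

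Fix one such $c$. The function $\phi(t)=\sigma([t,x))$ on $[c,x]$ is continuous, it satisfies $\phi(c)=r$ and $\phi(x)=0$, and it equals $r$ at $\rho$-almost every point of $[c,x)$. Let $t_0$ be the point closest to $x$ with $\phi(t_0)=r$. The open arc $(t_0,x)$ is then $\rho$-null, and $t_0$ is not an atom of $\sigma$. This gives $\phi(t_0)=0$, a contradiction.
\end{proof}

\subsection{Harmonic families}

Let a spectral lattice $\Gamma$ on $X$ act on $D$. A {\em family} is a $\Gamma$-equivariant map $v\mapsto\mu_v$ from the vertices of $X$ to $\Prob(D)$. Families exist because vertex stabilizers are finite. They form a compact metrizable convex set in the topology of pointwise weak-$*$ convergence. Let $(A\mu)_v$ be the average of $\mu_w$ over the ordered triangles $(v,w,u)$ starting at $v$. The operator $A$ is a continuous affine self-map of the set of families. Call $\mu$ {\em harmonic} if $A\mu=\mu$, and define the {\em energy} of $\mu$ to be $\En(\mu)=\E\,e(\mu_v,\mu_w)$.

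\begin{lemma}
\label{lemma:garland}
Every family $\mu$ satisfies
\begin{equation}
\label{eqn:garland}
\bigl(\tfrac12-\kappa\bigr)\En(\mu)\leq\E\|(A\mu)_v-\mu_v\|_{\mu_v}^2.
\end{equation}
If $\mu$ is harmonic, then for each branch $U$ the number $\mu_v(U)$ does not depend on $v$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma:triangle} to $\mu_v,\mu_w,\mu_u$ and take expectations. By the symmetry of $\E$,
$$\tfrac12\En(\mu)\leq\E\langle\mu_w-\mu_v,\mu_u-\mu_v\rangle_{\mu_v}.$$
By \eqref{eqn:symmetric}, Lemma \ref{lemma:spectral} applies to the vectors $f_v(w)=\mu_w-\mu_v$ and the forms $\langle\cdot,\cdot\rangle_{\mu_v}$. This gives \eqref{eqn:garland}. If $\mu$ is harmonic, then $\En(\mu)=0$, so $e(\mu_v,\mu_w)=0$ for all adjacent $v$ and $w$. The last assertion now follows from Lemma \ref{lemma:definite} and the connectivity of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:dendrite}]
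By the Markov--Kakutani theorem, there is a harmonic family $\mu$. Fix a vertex $v$, and let $M$ be the intersection of the sets $D\setminus U$, where $U$ ranges over the branches with $\mu_v(U)<1/2$. These sets are closed and connected. They have measure greater than $1/2$, so they intersect pairwise. Thus $M$ is a nonempty subdendrite. By Lemma \ref{lemma:garland}, it does not depend on $v$, so it is $\Gamma$-invariant.

If $M$ were neither a point nor an arc, then three different branches at some point would meet $M$. One of them would have measure less than $1/2$, contrary to the definition of $M$.
\end{proof}

\section{Proof of Theorem \ref{theorem:tree}}

\subsection{Actions on the line}

On a compactified line, a harmonic family can sit at the two endpoints. We therefore apply \eqref{eqn:garland} to families that are only approximately harmonic.

\begin{lemma}
\label{lemma:line}
Every action of a spectral lattice $\Gamma$ on $\R$ by orientation-preserving homeomorphisms is trivial.
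\end{lemma}

\begin{proof}
Assume not. After restricting to a component of the complement of the fixed set, we can assume that $\Gamma$ fixes no point of $\R$. Let $D=[-\infty,\infty]$, and choose a family $\nu$ of atomless measures. For $\epsilon>0$, the family
$$\mu=\epsilon\sum_{n\geq0}(1+\epsilon)^{-n-1}A^n\nu$$
is also atomless, and it satisfies
\begin{equation}
\label{eqn:resolvent}
\mu-A\mu=\epsilon(\nu-\mu).
\end{equation}
Since $K$ is bounded, \eqref{eqn:garland} shows that $\En(\mu)=O(\epsilon^2)$. We will contradict this by proving that $\En(\mu)/\epsilon\rightarrow1$ along a sequence $\epsilon\rightarrow0$.

Choose the sequence so that $\mu$ converges. The limit is harmonic by \eqref{eqn:resolvent}. A measure on $D$ is determined by its values on branches, so Lemma \ref{lemma:garland} shows that the limit is a single $\Gamma$-invariant measure $m$. If $m(\R)>0$, then the smallest $t\in\R$ with $m((-\infty,t])\geq m(\R)/2$ is a fixed point. Hence $m=a\delta_{-\infty}+(1-a)\delta_{\infty}$ for some $a$. Let $F_v$ and $G_v$ be the distribution functions of $\mu_v$ and $\nu_v$. These are continuous, $G_v$ does not depend on $\epsilon$, and $F_v\rightarrow a$ pointwise on $\R$. Integrating by parts, we get
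\begin{align}
\int(G_v-F_v)\,dF_v&=\frac12-\int F_v\,dG_v\ \longrightarrow\ \frac12-a,\label{eqn:first}\\
\int(G_v-F_v)F_v\,dF_v&=\frac16-\frac12\int F_v^2\,dG_v\ \longrightarrow\ \frac16-\frac{a^2}{2}.\label{eqn:second}
\end{align}
These integrals are bounded $\Gamma$-invariant functions of $v$, so their expectations have the same limits.

For adjacent $v$ and $w$, set $H=F_v-F_w$, which vanishes at $\pm\infty$. By \eqref{eqn:resolvent}, the average of $H$ over the link of $v$ is $\epsilon(G_v-F_v)$. Using the symmetry of $\E$ in $v$ and $w$, we obtain
$$\epsilon\,\E\int(G_v-F_v)\,dF_v=\E\int H\,dF_v=\frac12\,\E\int H\,dH=0.$$
Thus $a=1/2$ by \eqref{eqn:first}, and the limit in \eqref{eqn:second} is $1/24$.

For $\sigma=\mu_v-\mu_w$ and $c\neq d$, the right side of \eqref{eqn:squares} is $3H(c)^2+3H(d)^2$. Therefore $e(\mu_v,\mu_w)=6\int H^2\,dF_v$. Setting $S=F_v+F_w$, we have $\En(\mu)=3\,\E\int H^2\,dS$. Using symmetry once more and then integrating by parts, we find that
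$$\epsilon\,\E\int(G_v-F_v)F_v\,dF_v=\E\int HF_v\,dF_v=\frac14\,\E\int H\,d(HS)=\frac18\,\E\int H^2\,dS=\frac{\En(\mu)}{24}.$$
Comparing this with \eqref{eqn:second} gives $\En(\mu)/\epsilon\rightarrow1$.
\end{proof}

\subsection{Two facts about ends}

The first fact is a compactification. Let $T$ be a real tree that is a countable union of arcs. A {\em ray} is a subset of $T$ that is homeomorphic to $[0,\infty)$ and lies in no arc. An {\em end} is a class of rays, where two rays are identified if they share a terminal segment. Let $\widehat{T}$ be the union of $T$ and its ends; as a set, this is the union of the metric completion of $T$ and its boundary at infinity. Give $\widehat{T}$ the observers' topology, which is generated by the branches at its points. Then $\widehat{T}$ is a dendrite, its arcs between points of $T$ are those of $T$, and no end lies in the interior of an arc (see \cite[\S 1]{CHL} and \cite{Bowditch}). The construction depends only on the arcs of $T$, so every action on $T$ by homeomorphisms extends to $\widehat{T}$.

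The second fact is that the group of germs at $+\infty$ of orientation-preserving homeomorphisms of $\R$ is left-orderable. Every countable left-orderable group acts faithfully on $\R$ preserving orientation (see \cite[\S 1.1]{DNR} for both statements). By Lemma \ref{lemma:line}, every homomorphism from a spectral lattice to this group of germs is therefore trivial.

\subsection{Finding the fixed point}

\begin{proof}[Proof of Theorem \ref{theorem:tree}]
Let a finitely generated spectral lattice $\Gamma$ act on a real tree $T$. Replacing $T$ by the convex hull of an orbit, we can assume that it is a countable union of arcs. By Theorem \ref{theorem:dendrite}, the group $\Gamma$ preserves an arc or a point of $\widehat{T}$.

Assume first that it preserves an arc. The interior of this arc lies in $T$. The subgroup preserving its orientation has index at most $2$, so it is a spectral lattice, and by Lemma \ref{lemma:line} it acts trivially on the arc. Thus $\Gamma$ acts on the interior trivially or through one orientation-reversing involution. In both cases there is a fixed point.

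Now assume that $\Gamma$ fixes $\xi\in\widehat{T}$. We can assume that $\xi$ is an end. Choose a ray representing it. Each element of $\Gamma$ takes a terminal segment of this ray to another one, and so defines a germ at $+\infty$. By the second fact above, all of these germs are trivial. Each generator of $\Gamma$ thus fixes a terminal segment pointwise. Since there are finitely many generators, they have a common fixed point in $T$.
\end{proof}

\section{Proofs of the corollaries}

Call a group {\em tree-rigid} if each of its finite-index subgroups has a fixed point whenever it acts on a real tree by homeomorphisms. Finitely generated spectral lattices are tree-rigid by Theorem \ref{theorem:tree}, and quotients of tree-rigid groups are tree-rigid. Since dendrites are homeomorphic to real trees, it is enough to show that the groups in the corollaries are tree-rigid.

\begin{lemma}
\label{lemma:virtual}
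A group with a tree-rigid subgroup of finite index is tree-rigid.
\end{lemma}

\begin{proof}
Let a finite-index subgroup $G$ of the given group act on a real tree, and choose a tree-rigid normal subgroup $G_0<G$ of finite index. The fixed set $T_0$ of $G_0$ is nonempty. If $x,y\in T_0$, then $[x,y]\subset T_0$, since a component of $[x,y]\setminus T_0$ would be a $G_0$-invariant interval with no fixed point. Hence $T_0$ is a tree on which the finite group $G/G_0$ acts. The convex hull of an orbit is a finite tree. Averaging its metric over $G/G_0$ makes the action isometric, and its center is then fixed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:building}]
By Lemma \ref{lemma:virtual}, we can assume that $\Gamma$ preserves types. The link of a vertex $v$ is a finite generalized $m$-gon with parameters $s,t\geq2$, where $m\in\{2,3,4,6\}$ depends only on the type of $v$, and $s=t$ if $m=3$. The eigenvalue computation of Feit--Higman \cite{FH} gives $\lambda(v)=0$ for $m=2$. For $m=3$, $4$, and $6$, it gives the following values of $\lambda(v)^2$:
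$$\frac{s}{(s+1)^2}\leq\frac29,\qquad\frac{s+t}{(s+1)(t+1)}\leq\frac49,\qquad\frac{s+t+\sqrt{st}}{(s+1)(t+1)}\leq\frac23.$$
In type $\widetilde{A}_2$, all links have $m=3$, so (I) holds. In types $\widetilde{C}_2$ and $\widetilde{G}_2$, the values of $m$ are $(2,4,4)$ and $(2,3,6)$. In both cases (II) holds, with left side $8/9$. Thus $\Gamma$ is a spectral lattice.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:random}]
We use the following result of \.Zuk \cite{Zuk03} and Kotowski--Kotowski \cite[proofs of Theorems A and B]{KK}, which is how they establish property (T). With probability tending to $1$, the group $G$ has a finite-index subgroup that is a quotient of a finitely presented group $\Gamma$ whose relators have length $3$ and whose presentation complex has a connected link with $\lambda(v)<1/2$. The action of $\Gamma$ on the universal cover of that complex satisfies (I). Hence $\Gamma$ and its quotients are tree-rigid, and Lemma \ref{lemma:virtual} shows that $G$ is tree-rigid.
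\end{proof}

\end{document}
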